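\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title[Canonical dimension of spinor groups]
{Pure spinors and the canonical dimension of spinor groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quadratic forms, spinor groups, canonical dimension,
orthogonal Grassmannians, rational cycles.
{\em Mathematics Subject Classification:} 11E04; 14C25; 20G15}

\begin{document}

\begin{abstract}
Let $F$ be a field of characteristic $\ne2$.
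The canonical dimension $\cd\Spin_n$ of the split spinor group
measures how many parameters are needed to split generically an
$n$-dimensional quadratic form with trivial discriminant and Clifford
invariant. It is bounded below by the canonical $2$-dimension, computed
by Karpenko and Merkurjev. Karpenko gave an upper bound, which meets the
lower one when $n$ or $n+1$ is a power of $2$.
We improve the upper bound by one for all $n\geq5$ congruent to $1$ or $2$
modulo $4$. This determines the canonical dimension whenever $n+2$ or $n+3$
is a power of $2$: for every $r\geq2$,
$$
\cd\Spin_{2^{r+1}-3}=\cd\Spin_{2^{r+1}-2}=(2^r-1)(2^{r-1}-2).
$$
We also show that the maximal orthogonal Grassmannian of a
$2m$-dimensional form in $I^3$, with $m\geq3$ odd, is birational to a
product $Y\times\PP^m$.
The proof represents a certain rational cycle by a subvariety that has a
rational point over every splitting field of the form.
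The value of $\cd\Spin_n$ for arbitrary $n$ remains unknown.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a field of characteristic different from $2$, and $I^n$
denotes the $n$-th power of the fundamental ideal of a Witt ring.

The canonical dimension $\cd G$ of an algebraic group $G$ was introduced by
G.~Berhuy and Z.~Reichstein \cite{BR}. For a split semisimple group, it is
the least integer $d$ such that every $G$-torsor, over any extension of $F$,
has a generic splitting field of transcendence degree at most $d$.
If field extensions of degree prime to $p$ are disregarded, one gets the
canonical $p$-dimension $\cd_pG\leq\cd G$. The latter can be read off from
Chow groups modulo $p$, whereas no general method is known for computing
$\cd G$.

For special orthogonal groups the canonical dimension is known; see
\cite{Kar-SO} and \cite{Vishik}. For the spinor groups and $m\geq3$, put
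$$
d(m)=\cd\Spin_{2m-1}=\cd\Spin_{2m},\qquad
d_2(m)=\cd_2\Spin_{2m-1}=\cd_2\Spin_{2m}
$$
(the equalities are recalled in \S\ref{notation}).
N.~Karpenko and A.~Merkurjev \cite[\S8]{KM} proved that
\begin{equation}\label{lower}
d_2(m)=\frac{m(m-1)}2-(2^r-1),
\qquad\text{where }\;2^{r-1}<m\leq2^r .
\end{equation}
This leads to the following question.

\begin{problem}[{see \cite{BR}, \cite{Kar-bound}}]\label{problem}
Determine $d(m)$. In particular, for which $m$ is $d(m)=d_2(m)$?
\end{problem}

Karpenko \cite{Kar-bound} proved the upper bound
\begin{equation}\label{old}
d(m)\leq\frac{m(m-1)}2-(m-1),
\end{equation}
which solves the problem when $m$ is a power of $2$.
R.~Devyatov \cite{Devyatov} developed the approach through Schubert calculus
for simply laced groups; in type $D$ it gives \eqref{old} again.
As far as we know, \eqref{old} has remained the best general bound, and the
powers of $2$ the only infinite family of $m$ for which $d(m)$ is known.
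We obtain a second family.

\begin{thm}\label{main}
For every odd $m\geq3$,
$$
d(m)\leq\frac{m(m-1)}2-m .
$$
If $m=2^r-1$ with $r\geq2$, then
$d(m)=d_2(m)=(2^r-1)(2^{r-1}-2)$.
\end{thm}

For instance, $\cd\Spin_{29}=\cd\Spin_{30}=90$ and
$\cd\Spin_{61}=\cd\Spin_{62}=434$.
The proof is outlined in \S\ref{strategy} and completed in \S\ref{proof}.
The upper bound has the following geometric refinement, proved in
\S\ref{rulings}.

\begin{thm}\label{ruled}
Let $m\geq3$ be odd, let $\phi\in I^3(F)$ be a form of dimension $2m$, and
let $X$ be a component of its maximal orthogonal Grassmannian.
Then $X$ is birational over $F$ to $Y\times\PP^m$ for some variety $Y$.
If $m+1$ is a power of $2$, there are forms, over extensions of $F$, for which
$\PP^m$ cannot be replaced by $\PP^{m+1}$.
\end{thm}

We do not solve Problem \ref{problem} for all $m$.
In \S\ref{small} we note that the equality $d(m)=d_2(m)$ holds for $m\leq8$,
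and that it holds in general if it holds whenever $m-1$ is a power of $2$.
In the first undecided case, Theorem \ref{main} gives $21\leq d(9)\leq27$.

\section{Notation and preliminary observations}\label{notation}

Quadratic forms are non-degenerate. For a vector space or a vector bundle $E$,
we write $\PP(E)$ for the variety of lines in $E$.

Let $X$ be a smooth projective geometrically integral $F$-variety.
Its {\em canonical dimension} $\cd X$ is the least dimension of a closed
subvariety $Y\subset X$ with $Y(F(X))\ne\emptyset$.
Its {\em canonical $2$-dimension} $\cd_2X$ is defined in the same way,
except that $Y_{F(X)}$ is only required to have a closed point of odd degree.
See \cite[\S4]{KM} for the comparison with the definitions by generic
splitting fields. The next two lemmas are standard.

\begin{lemma}\label{invariance}
Let $X$ and $X'$ be smooth projective geometrically integral varieties.
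If there are rational maps $X\dashrightarrow X'$ and $X'\dashrightarrow X$,
then $\cd X=\cd X'$.
\end{lemma}

\begin{proof}
We use the Lang--Nishimura lemma: if a smooth variety with a rational point
has a rational map to a projective variety, then the latter has a rational
point.

Choose a dominant rational map from $X$ to a closed subvariety $Y\subset X$
of dimension $\cd X$. Since $X$ has an $F(Y)$-point, so does $X'$.
Let $\Gamma\subset Y\times X'$ be the closure of the graph of the resulting
rational map. It is birational to $Y$, so there is a rational map
$X\dashrightarrow\Gamma$. Since $X$ has an $F(X')$-point, so do $\Gamma$ and
its image in $X'$. Hence $\cd X'\leq\dim\Gamma=\cd X$.
The opposite inequality follows by symmetry.
\end{proof}

\begin{lemma}\label{fibration}
Let $X$ be as above, and let $Q$ be a geometrically integral $F$-variety
such that $Q_{F(X)}$ is rational. Then
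$$
\cd X\leq\dim Q+\cd X_{F(Q)} .
$$
\end{lemma}

\begin{proof}
We may assume that $\dim X>0$, so that the field $K=F(X)$ is infinite.
Take a rational self-map of $X_{F(Q)}$ whose image has dimension
$c=\cd X_{F(Q)}$. It defines a rational map $X\times Q\dashrightarrow X$,
and the closure $Y$ of the image of this map has dimension at most
$c+\dim Q$. The $K$-points are dense in $Q_K$, so the induced map
$Q_K\dashrightarrow Y_K$ is defined at one of them.
Thus $Y(K)\ne\emptyset$.
\end{proof}

Let $\phi$ be a form of trivial discriminant on a vector space $V$ of
dimension $2m$. A {\em Lagrangian} is a totally isotropic subspace of
dimension $m$. The variety of Lagrangians has two connected components
$X^+$ and $X^-$. They are smooth, projective and geometrically integral of
dimension $m(m-1)/2$, and any reflection of $V$ interchanges them
(see \cite[\S85]{EKM}). We write $X(\phi)$ for either of them.

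The variety $X(\phi)$ has a point over an extension $K/F$ exactly when
$\phi_K$ is hyperbolic, and it is then $K$-rational.
By Lemma \ref{invariance}, $\cd X(\phi)$ depends only on the Witt class of
$\phi$. It is $0$ for the zero class.

A torsor under the split group $\Spin_{2m}$ gives a $2m$-dimensional form in
$I^3$. So does a torsor under $\Spin_{2m-1}\subset\Spin_{2m}$. In both cases,
every $2m$-dimensional form in $I^3$ is obtained up to similarity. Also in both
cases, the torsor is trivial over a field extension exactly when the form is
hyperbolic over it, because the spinor norm of an isotropic form is surjective.
This gives the usual description (cf.\ \cite{Kar-bound})
\begin{equation}\label{max}
d(m)=\max\{\cd X(\phi)\mid \phi\in I^3(E),\ \dim\phi=2m,\
E/F\text{ a field extension}\},
\end{equation}
and similarly for $d_2(m)$.

\section{Strategy of proof}\label{strategy}

This section explains the construction; the proofs do not depend on it.

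Let $X=X(\phi)$ with $\phi\in I^3$ of dimension $2m$, and let $\bar X$ be $X$
over an algebraic closure. An element of the Chow ring of $\bar X$ modulo $2$ is
called {\em rational} if it comes from $X$. Since the Clifford algebra of $\phi$
is split, the spinor embedding of $X$ is defined over $F$. So its hyperplane
class $h$ is rational. For the form given by a generic torsor, $h$
generates the ring of rational cycles. The highest non-zero power of $h$ is
$h^{2^r-1}$, and this is the source of formula \eqref{lower}.

For $c<2^r$, a general linear section of codimension $c$ represents the
non-zero class $h^c$. By Poincar\'e duality it has a closed point of odd degree
over $F(X)$. To bound $\cd X$ we need a point of degree one.
For $c=m-1$ such a point exists, because $X_{F(X)}$ contains a linear space of
dimension $m-1$. This gives \eqref{old}. For $m\geq4$ there are no larger linear
spaces on $\bar X$, so the argument goes no further.

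We use another representative of $h^m$. Let $\mathcal U$ be the tautological
bundle of rank $m$ on $X$. Its Chern classes of positive degree are divisible
by $2$ on $\bar X$, whence
$$
c_m\big(\mathcal U\otimes\mathcal O(1)\big)\equiv h^m\pmod 2 .
$$
We take the zero locus $Y$ of a general section of
$\mathcal U\otimes\mathcal O(1)$. Over a splitting field of $\phi$, a point of
$Y$ can be found in two steps. One first solves a single linear equation.
The remaining equations then form a linear system whose matrix is alternating
of size $m$, and for odd $m$ this system has a non-zero solution.
A similar parity argument produces singular lines of alternating trilinear
forms in an even number of variables; see \cite{DS}.

\section{Pure spinors}\label{spinors}

In this section $\phi\in I^3(F)$ is a form on a space $V$ of dimension
$2m\geq6$, and $b(v,w)=\phi(v+w)-\phi(v)-\phi(w)$.

The Clifford algebra of $\phi$ is split, and the center of its even part is
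$F\times F$. Therefore $C(\phi)=\End_F(S)$ for an $F$-vector space
$S=S^+\oplus S^-$, the elements of $V$ interchange $S^+$ and $S^-$, and
$$
v\cdot v\cdot s=\phi(v)s\qquad(v\in V,\ s\in S).
$$
Note that $S$ is defined over $F$ even when $\phi$ is anisotropic.

We recall two classical facts from \cite[ch.~II and III]{Chevalley}.
Let $K/F$ be an extension over which $\phi$ is hyperbolic.
\begin{enumerate}
\item[(S1)]
For a Lagrangian $\lambda\subset V_K$, the elements of $S_K$ annihilated by
$\lambda$ form a line $L_\lambda$. With a suitable labelling of the components,
$\lambda\mapsto L_\lambda$ defines closed embeddings
$X^\pm\hookrightarrow\PP(S^\pm)$.
\item[(S2)]
If $0\ne p\in L_\lambda$ and $\lambda'$ is a Lagrangian complementary to
$\lambda$, then the map $\bigwedge\lambda'\to S_K$,
$\omega\mapsto\omega\cdot p$, is bijective.
\end{enumerate}
The embeddings in (S1) are defined over $F$, since the action of $V$ on $S$ is.
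The non-zero elements of the lines $L_\lambda$ are called {\em pure spinors}.
By (S2), the kernel of the map $V_K\to S_K$, $v\mapsto v\cdot p$, is $\lambda$.
Hence $V_K\cdot L_\lambda$ has dimension $m$.

The following lemma is also classical.

\begin{lemma}\label{adjacent}
Let $p\in S_K$ be a pure spinor. Then every non-zero element $p'$ of
$V_K\cdot p$ is a pure spinor, and $p\in V_K\cdot p'$.
\end{lemma}

\begin{proof}
Let $p\in L_\lambda$ and $p'=v\cdot p$. Then
$v\notin\lambda=\lambda^\perp$. Adding an element $u\in\lambda$ to $v$ does not
change $p'$, and it replaces $\phi(v)$ by $\phi(v)+b(v,u)$. So we may assume that
$\phi(v)=1$. Then $p=v\cdot p'$. Conjugation by $v$ in the Clifford algebra
induces an isometry of $V_K$, and the Lagrangian $v\lambda v^{-1}$
annihilates $p'$.
\end{proof}

Let $\cL^\pm$ be the line bundle on $X^\pm$ with fibers $L_\lambda$.
The multiplication map $V\otimes\cL^\pm\to S^\mp\otimes\mathcal O_{X^\pm}$ has
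constant rank $m$. Its image $\cE^\pm$ is thus a subbundle of rank $m$,
defined over $F$.

\begin{dfn}\label{defY}
For a linear form $f$ on $S^-$, let $Y_f\subset X^+$ be the zero scheme of the
restriction of $f$ to $\cE^+$. Thus
$$
Y_f(K)=\{\lambda\in X^+(K)\mid f(V_K\cdot L_\lambda)=0\}.
$$
\end{dfn}

\begin{lemma}\label{dimension}
If $F$ is infinite, there is an $F$-linear form $f$ on $S^-$ such that
$\dim Y_f\leq m(m-1)/2-m$.
\end{lemma}

\begin{proof}
The pairs $(f,\lambda)$ with $\lambda\in Y_f$ form a vector subbundle of
corank $m$ in the trivial bundle $(S^-)^*\times X^+$ over $X^+$.
Its total space is irreducible of dimension $\dim S^-+\dim X^+-m$.
Consequently, over a non-empty open subset of the affine space $(S^-)^*$, the
fibers $Y_f$ are empty or have dimension $\dim X^+-m$.
This open subset has an $F$-point.
\end{proof}

The main step is the following.

\begin{prop}\label{point}
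Assume that $m$ is odd. Then $Y_f(K)\ne\emptyset$ for every linear form $f$ on
$S^-$ and every extension $K/F$ such that $\phi_K$ is hyperbolic.
\end{prop}

\begin{proof}
Choose $\lambda_0\in X^+(K)$. The subspace $V_K\cdot L_{\lambda_0}$ of $S^-_K$
has dimension $m\geq2$, so it contains an element $p\ne0$ with
$$
f(p)=0 .
$$
By Lemma \ref{adjacent}, $p\in L_\mu$ for some $\mu\in X^-(K)$.

Define a bilinear form on $V_K$ by
$$
\beta(v,w)=f(v\cdot w\cdot p).
$$
It is alternating, because $\beta(v,v)=\phi(v)f(p)=0$.
Since $\mu$ annihilates $p$, the radical of $\beta$ contains $\mu$.
So $\beta$ induces an alternating form on $V_K/\mu$. This space has odd
dimension $m$. Hence the radical of $\beta$ contains a vector $w\notin\mu$.

The element $w\cdot p\in S_K^+$ is non-zero. By Lemma \ref{adjacent}, it spans
$L_\lambda$ for some $\lambda\in X^+(K)$. For all $v\in V_K$ we have
$f(v\cdot w\cdot p)=\beta(v,w)=0$. Therefore $\lambda\in Y_f(K)$.
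\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $m\geq3$ be odd, let $E/F$ be a field extension, and let $\phi\in I^3(E)$
have dimension $2m$. If $E$ is finite, then $\phi$ is hyperbolic and
$\cd X(\phi)=0$.

Otherwise choose $f$ as in Lemma \ref{dimension}, applied over $E$.
The form $\phi$ is hyperbolic over $K=E(X^+)$. By Proposition \ref{point},
$Y_f$ has a $K$-point, and therefore so does one of its irreducible components.
Thus
$$
\cd X(\phi)\leq\dim Y_f\leq\frac{m(m-1)}2-m .
$$
In view of \eqref{max}, this proves the upper bound.

If $m=2^r-1$ with $r\geq2$, then \eqref{lower} gives
$$
d(m)\geq d_2(m)=\frac{m(m-1)}2-m=(2^r-1)(2^{r-1}-2),
$$
so the two bounds agree. \qed

\begin{rem}
The parity assumption cannot be dropped from Proposition \ref{point}.
If $m$ is a power of $2$, its conclusion would give
$d(m)\leq d_2(m)-1$.
\end{rem}

\section{Rulings of orthogonal Grassmannians}\label{rulings}

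We keep the notation of \S\ref{spinors} and assume that $m$ is odd.

By Lemma \ref{adjacent}, the projective bundles $\PP(\cE^+)$ and $\PP(\cE^-)$
are smooth closed subvarieties of $X^+\times X^-$ with the same geometric
points. So they coincide. We denote this variety by $P$. It consists of the
pairs $(\lambda,\mu)$ with $L_\mu\subset V\cdot L_\lambda$, or equivalently with
$L_\lambda\subset V\cdot L_\mu$.

Let $A$ be the affine space of all tuples $a=(f,g_1,\dots,g_{m-1})$, where $f$ is
a linear form on $S^-$ and the $g_i$ are linear forms on $S^+$.
Consider the following varieties over $A$:
\begin{align*}
\mathcal Y&=\{(a,\lambda)\in A\times X^+\mid f(V\cdot L_\lambda)=0\},\\
\mathcal Z&=\{(a,\lambda)\in A\times X^+\mid g_i(L_\lambda)=0\text{ for all }i\},\\
\mathcal H&=\{(a,\mu)\in A\times X^-\mid f(L_\mu)=0\}.
\end{align*}
Each is the total space of a vector bundle over $X^+$ or $X^-$, hence is smooth
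and geometrically integral. We write $\sim$ for birational equivalence
compatible with the projections to $A$.

\begin{lemma}\label{first ruling}
$A\times X^-\sim\mathcal H\times\PP^1$.
\end{lemma}

\begin{proof}
Let $\mathcal P=\mathcal Z\times_{X^+}P$. This is the projective bundle of a
vector bundle of rank $m$ on $\mathcal Z$, so
$\mathcal P\sim\mathcal Z\times\PP^{m-1}$.
Let $U\subset A\times X^-$ be the open set where the restrictions of
$g_1,\dots,g_{m-1}$ to $V\cdot L_\mu$ are linearly independent. Over $U$ their
common kernel is a line bundle. Hence the projection
$\mathcal P\to A\times X^-$ is an isomorphism over $U$, and
$$
A\times X^-\sim\mathcal Z\times\PP^{m-1}.
$$

Let $\mathcal D\subset\mathcal P$ be the preimage of $\mathcal H$.
It is a vector bundle over $P$, hence integral. The set $U$ meets $\mathcal H$,
because the conditions defining them involve different entries of $a$.
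Therefore $\mathcal D\sim\mathcal H$.
On the non-empty open subset of $\mathcal Z$ where $f(V\cdot L_\lambda)\ne0$,
the kernel of $f$ on $\cE^+$ is a vector bundle of rank $m-1$, and $\mathcal D$
restricts to its projective bundle. Thus
$$
\mathcal H\sim\mathcal D\sim\mathcal Z\times\PP^{m-2}.
$$
The two displayed equivalences give the lemma.
\end{proof}

\begin{lemma}\label{second ruling}
$\mathcal H\sim\mathcal Y\times\PP^{m-1}$.
\end{lemma}

\begin{proof}
The variety $\mathcal I=\mathcal Y\times_{X^+}P$ is the projective bundle of a
vector bundle of rank $m$ on $\mathcal Y$. So it is integral, and
$\mathcal I\sim\mathcal Y\times\PP^{m-1}$.
If $(a,\lambda,\mu)\in\mathcal I$, then $f$ vanishes on
$L_\mu\subset V\cdot L_\lambda$. We obtain a morphism $\mathcal I\to\mathcal H$.

Let $(a,\mu)$ be a geometric point of $\mathcal H$, and let $p$ span $L_\mu$.
As in the proof of Proposition \ref{point}, the formula
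$\beta(v,w)=f(v\cdot w\cdot p)$ defines an alternating form on $V/\mu$.
The fiber of $\mathcal I$ over $(a,\mu)$ is the subscheme of
$\PP(V\cdot p)=\PP(V/\mu)$ defined by the linear equations $\beta(-,w)=0$.
Since $m$ is odd, the rank of $\beta$ is at most $m-1$. On the open subset of
$\mathcal H$ where the rank is $m-1$, the radicals form a line bundle.
So $\mathcal I\to\mathcal H$ is an isomorphism over this subset.

It remains to check that the subset is non-empty. Over an algebraic closure,
choose $\mu$, $p$, and a Lagrangian $\mu'$ complementary to $\mu$.
By (S2), the map $\bigwedge^0\mu'\oplus\bigwedge^2\mu'\to S^-$,
$\omega\mapsto\omega\cdot p$, is injective. We can therefore choose $f$ so that
$f(p)=0$ and $\beta$ is any prescribed alternating form on $\mu'\simeq V/\mu$,
in particular one of rank $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ruled}]
If $F$ is finite, then $X$ is rational of dimension at least $m$, and the first
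assertion is clear. Assume that $F$ is infinite.
Lemmas \ref{first ruling} and \ref{second ruling} give
$$
A\times X^-\sim\mathcal Y\times\PP^m .
$$
So the two sides have dense open subsets that are isomorphic over $A$.
For $a$ in a suitable non-empty open subset of $A$, these subsets are dense in
the fibers over $a$. Taking such a point $a\in A(F)$, we see that $X^-$ is
birational to $(Y_f)_{\mathrm{red}}\times\PP^m$.

For the second assertion, suppose that $X$ is birational to $Y'\times\PP^c$.
Then there is a dominant rational map $X\dashrightarrow Y'$.
Moreover, $X$ has a point over a purely transcendental extension of $F(Y')$,
hence over $F(Y')$. The composite $X\dashrightarrow Y'\dashrightarrow X$ shows that
$\cd X\leq\dim X-c$. If $m+1$ is a power of $2$, then by Theorem \ref{main} and
\eqref{max} there is a form with $\cd X=\dim X-m$. For this form $c\leq m$.
\end{proof}

\section{Small dimensions}\label{small}

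We end with an elementary inductive bound that locates the remaining
difficulty in Problem \ref{problem}. It does not use spinors and may well be
known to specialists. Its analogue for $\cd_2$ is part of the theory of the
$J$-invariant; see \cite{Vishik} and \cite[\S\S88, 90]{EKM}.

\begin{lemma}\label{step}
Let $\phi$ be a form of trivial discriminant and dimension $2m\geq4$.
There is an extension $E/F$ such that $\phi_E$ is isotropic and
$$
\cd X(\phi)\leq m-1+\cd X(\phi_E).
$$
\end{lemma}

\begin{proof}
Let $Q$ be the projective quadric of a non-degenerate subform of dimension
$m+1$. Its underlying space meets every Lagrangian non-trivially. Thus $Q$ is
isotropic, hence rational, over the function field of $X(\phi)$.
Take $E=F(Q)$ and apply Lemma \ref{fibration}.
\end{proof}

\begin{cor}\label{reduction}
Let $m\geq4$. If $d(m-1)=d_2(m-1)$ and $m-1$ is not a power of $2$, then
$d(m)=d_2(m)$. For $m=3,\dots,8$ one has $d(m)=d_2(m)$, the values being
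$0,3,3,8,14,21$.
\end{cor}

\begin{proof}
Lemma \ref{step} gives $d(m)\leq d(m-1)+m-1$. By \eqref{lower},
$d_2(m)=d_2(m-1)+m-1$ unless $m-1$ is a power of $2$.
This proves the first statement.
We have $d(3)=0$ by Theorem \ref{main}, and so $d(4)=3$.
Every $10$-dimensional form in $I^3$ is isotropic \cite[Satz 14]{Pfister}, so
$d(5)=d(4)=3=d_2(5)$. The first statement now gives the cases $m=6,7,8$.
\end{proof}

The same argument applies to the higher powers of the fundamental ideal.

\begin{cor}
Assume that $F$ has characteristic $0$. Let $n\geq2$ and $0\leq i\leq n-1$, and
let $\phi\in I^n(F)$ be an anisotropic form of dimension $2^{n+1}-2^{i+1}$. Then
$$
\cd X(\phi)=\cd_2X(\phi)=(n-i-1)2^n+2^i-n+i .
$$
\end{cor}

\begin{proof}
The second equality is due to A.~Lavrenov, P.~Sechin and M.~Zhykhovich
\cite[cor.~1.2]{LSZ}. By Karpenko's theorem \cite{Kar-holes}, an anisotropic
form in $I^n$ of dimension less than $2^{n+1}$ has dimension $2^{n+1}-2^{j+1}$ for
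some $j$ with $0\leq j\leq n$. Applying Lemma \ref{step} to successive anisotropic
parts, we get
$$
\cd X(\phi)\leq\sum_{j=i}^{n-1}(2^n-2^j-1)=(n-i-1)2^n+2^i-n+i .
$$
Since $\cd X(\phi)\geq\cd_2X(\phi)$, the first equality follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
G.~Berhuy, Z.~Reichstein.
{\em On the notion of canonical dimension for algebraic groups.}
Adv. Math. {\bf 198} (2005), 128--171.

\bibitem{Chevalley}
C.~Chevalley.
{\em The Algebraic Theory of Spinors.}
Columbia University Press, New York, 1954.

\bibitem{Devyatov}
R.~Devyatov.
{\em An estimate of canonical dimension of groups based on Schubert calculus.}
Available on arXiv.

\bibitem{DS}
J.~Draisma, R.~Shaw.
{\em Singular lines of trilinear forms.}
Linear Algebra Appl. {\bf 433} (2010), 690--697.

\bibitem{EKM}
R.~Elman, N.~Karpenko, A.~Merkurjev.
{\em The Algebraic and Geometric Theory of Quadratic Forms.}
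Amer. Math. Soc. Colloq. Publ. {\bf 56}, 2008.

\bibitem{Kar-holes}
N.~A.~Karpenko.
{\em Holes in $I^n$.}
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 37} (2004), 973--1002.

\bibitem{Kar-SO}
N.~A.~Karpenko.
{\em Canonical dimension of orthogonal groups.}
Transform. Groups {\bf 10} (2005), 211--215.

\bibitem{Kar-bound}
N.~A.~Karpenko.
{\em A bound for canonical dimension of the (semi)spinor groups.}
Duke Math. J. {\bf 133} (2006), 391--404.

\bibitem{KM}
N.~A.~Karpenko, A.~S.~Merkurjev.
{\em Canonical $p$-dimension of algebraic groups.}
Adv. Math. {\bf 205} (2006), 410--433.

\bibitem{LSZ}
A.~Lavrenov, P.~Sechin, M.~Zhykhovich.
{\em On the quadratic forms from $I^n$ and virtual Pfister neighbours, and their
$J$-invariant.} arXiv:2612.37136.

\bibitem{Pfister}
A.~Pfister.
{\em Quadratische Formen in beliebigen K\"orpern.}
Invent. Math. {\bf 1} (1966), 116--132.

\bibitem{Vishik}
A.~Vishik.
{\em On the Chow groups of quadratic Grassmannians.}
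Doc. Math. {\bf 10} (2005), 111--130.

\end{thebibliography}

\end{document}
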